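\documentclass{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{hyperref}
\newcommand{\cat}[1]{\mathbf{#1}}
\newcommand{\Psh}[1]{\widehat{\cat{#1}}}
\newcommand{\broad}[2]{\langle #1,#2\rangle}
\newcommand{\downset}{\mathord{\downarrow}}
\DeclareMathOperator{\ISub}{ISub}
\DeclareMathOperator{\colim}{colim}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\begin{frontmatter}
\title{Completing stiff categories by unions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Enrique Moliner, Heunen, and Tull proved that broad presheaves freely complete a stiff monoidal category under universal finite, directed, or arbitrary joins of subunits. We give a short proof of this theorem. It rests on one elementary fact: the union of a diagram of subsets is its colimit as soon as the diagram accounts for the overlaps. This fact computes tensor products, joins, and extensions of functors, so that no explicit description of Day convolution is needed.
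\end{abstract}
\begin{keyword}
Monoidal category \sep Subunit \sep Frame \sep Free completion
\MSC[2010]{18D10, 06D22}
\end{keyword}
\end{frontmatter}

\section{Introduction}

The subunits of a monoidal category play the role of open sets of a base space. In a stiff category they can be intersected, but they need not have unions along which morphisms glue. The main theorem of Enrique Moliner, Heunen, and Tull~\cite[Theorems~9.10 and~10.3]{eht} says that such unions can be added freely: the broad presheaves on a stiff category form its locale-based completion, and two subcategories form its completions under finite and under directed joins. This article gives a simpler proof of all three statements.

The original proof describes Day convolution by equivalence classes of triples and compares those classes by hand. It then finds the subunits of the completion by a chase of elements, proves lemmas that extend and transport cocones, describes all morphisms between broad presheaves, and uses this description to extend functors. Barbosa and Heunen~\cite[Section~13]{bh} later gave a completion for central idempotents, without assuming a braiding. They construct a category of formal colimits directly, and so must build and verify its composition and monoidal structure before examining its idempotents.

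Our proof replaces these verifications by three observations. First, stiffness makes every diagram in the argument a diagram of subobjects that accounts for its own overlaps, and among presheaves the colimit of such a diagram is its union. Tensor products and universal joins in the completion thereby become intersections and unions of downsets. Second, a subunit of the completion is a union of representable pieces, and each piece is a tensor product of two idempotents. The pieces are therefore subunits of the original category. Third, the extension of a functor is given by representing objects, so that its action on morphisms, its coherence, and its uniqueness are formal.

The construction and the formula for the extension come from~\cite{eht}, and both~\cite{eht} and~\cite{bh} view the new objects as formal colimits. Our tools are classical. The fact about unions underlies the description of sheaves by matching families~\cite[III.4]{mm}. Lemma~\ref{lem:extension} is an instance of the theory of density presentations~\cite{day:density,kelly}, and its use for coherence follows Im and Kelly~\cite{imkelly}. Idempotents and their tensor products appear in the work of Boyarchenko and Drinfeld~\cite{bd}, and Aoki~\cite[Section~3.1]{aoki} obtains their joins from cocontinuity of the tensor product. Our contribution is the reduction of the completion theorem to these tools. Beyond basic category theory we assume only the existence of Day convolution, which is needed to state the theorem.

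\subsubsection*{Structure of article}

Section~\ref{sec:subunits} fixes the definitions, and Section~\ref{sec:unions} proves the fact about unions. Section~\ref{sec:completions} deduces that broad presheaves have universal joins, and Section~\ref{sec:universality} that they have them freely.

\subsubsection*{Further directions}

The argument uses that subunits are monic. We leave open how much of it survives for the central idempotents of~\cite{bh}, where unions would have to give way to more general colimits.

\section{Subunits}\label{sec:subunits}

We first recall the notions of~\cite{eht} that enter the theorem. Monoidal functors are strong, associators and unitors are suppressed, and $\sigma$ is the braiding. We work in a universe in which the categories called $\cat{C}$ and $\cat{E}$ are small, and all others are locally small.

\begin{definition}
In a braided monoidal category $\cat{C}$, call $s \colon S \to I$ \emph{idempotent} if $s \otimes S$ is invertible. Subobjects of $I$ represented by idempotent monomorphisms are \emph{subunits}. They form a poset $\ISub(\cat{C})$ under inclusion.
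\end{definition}

For any $s \colon S \to I$ and $t \colon T \to I$, naturality of the braiding gives
\begin{equation}\label{eq:shuffle}
 \big((s \otimes X) \otimes (t \otimes Y)\big) \circ (S \otimes \sigma_{T,X} \otimes Y) = s \otimes t \otimes X \otimes Y.
\end{equation}
The case $X=S$ and $Y=T$ shows that \emph{a tensor product of idempotents is idempotent}.

\begin{definition}
A braided monoidal category is \emph{stiff} if, for all subunits $s,t$ and objects $X$, the following square consists of monomorphisms and is a pullback.
\[\begin{tikzcd}[column sep=2cm]
 S \otimes T \otimes X \arrow{r}{s \otimes T \otimes X} \arrow{d}[swap]{S \otimes t \otimes X} & T \otimes X \arrow{d}{t \otimes X} \\
 S \otimes X \arrow{r}[swap]{s \otimes X} & X
\end{tikzcd}\]
\end{definition}

Taking $X=I$, we see that $s \otimes t$ is a subunit and is the meet $s \wedge t$. Write $sX$ for $S \otimes X$ regarded as a subobject of $X$. Stiffness then reads
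\begin{equation}\label{eq:stiff}
 sX \cap tX = (s \wedge t)X.
\end{equation}
Unless otherwise stated, diagrams of subobjects and their colimit cocones consist of inclusions.

\begin{definition}\label{def:joins}
A stiff category:
\begin{itemize}
\item has \emph{universal finite joins} if its subunits have finite joins, $\bot X$ is initial, and $(s \vee t)X$ is the pushout of $sX \leftarrow (s \wedge t)X \to tX$;
\item has \emph{universal directed joins} if each directed set $U$ of subunits has a join, and $(\bigvee U)X$ is the colimit of $(sX)_{s \in U}$ over the poset $U$;
\item is \emph{locale-based} if its subunits form a frame, and for each set $U$ of subunits closed under binary meets, $(\bigvee U)X$ is the colimit of the diagram $D(U,X)$ of the $sX$ for $s \in U$ and all inclusions between them.
\end{itemize}
Here $X$ ranges over all objects, $s,t$ over all subunits, and $\bot$ is the least subunit.
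\end{definition}

\begin{remark}
This only rewords~\cite[Definitions~7.2, 7.5, and~7.8]{eht}. The finite case there asks for an initial object $0$, preserved by tensoring, with $0 \to I$ monic; such an object is the least subunit. In place of stiffness it asks that the pushout squares be pullbacks of monomorphisms. That is equivalent: $t=1_I$ makes each $sX \to X$ monic, and composing with the monomorphism $(s \vee t)X \to X$ does not affect pullbacks. The directed case there asks that a directed diagram of subunits have a colimit that is a subunit and is preserved by tensoring. Such a colimit is the join, as every upper bound gives a cocone. Repetitions in the diagram are immaterial by Corollary~\ref{cor:cocones} below.
\end{remark}

We fix one of the three cases for the rest of the article. Call a poset \emph{admissible} if, respectively, it has a finite cofinal subset, it is directed, or it is arbitrary. (Whether the empty poset counts as directed does not matter, provided one is consistent.) We refer to the corresponding clause of Definition~\ref{def:joins} as having \emph{universal admissible joins}.

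In each case, singletons are admissible, and so are binary products and monotone images of admissible posets. A subset $U$ of a poset is admissible exactly when its downward closure $\downset U$ is. An admissible family of admissible downsets, ordered by inclusion, has admissible union. Finally, admissible downsets $U,V$ of a semilattice have admissible intersection, because $U \cap V$ is the image of $U \times V$ under $\wedge$.

\begin{definition}\label{def:completion}
A \emph{morphism} between categories with universal admissible joins is a braided monoidal functor preserving subunits and their admissible joins. Let $\cat{B}$ have universal admissible joins, and let $y \colon \cat{C} \to \cat{B}$ be braided monoidal and preserve subunits. Call $y$ a \emph{completion} if every other such functor $F \colon \cat{C} \to \cat{E}$ equals $Gy$ for a morphism $G \colon \cat{B} \to \cat{E}$, and any two choices of $G$ are related by exactly one monoidal natural isomorphism $\gamma$ with $\gamma y = 1_F$.
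\end{definition}

\section{Colimits from unions}\label{sec:unions}

This section isolates the shape shared by all diagrams that we will meet. Write $y \colon \cat{C} \to \Psh{C} = [\cat{C}^{\mathrm{op}},\cat{Set}]$ for the Yoneda embedding.

\begin{definition}
A \emph{patchwork} in an object $X$ is a monotone family $(A_j)_{j \in J}$ of subobjects of $X$, indexed by a preordered set, in which any $i,j \in J$ have either an upper bound $k$, or a lower bound $k$ such that $A_k$ is the pullback $A_i \cap A_j$.
\end{definition}

By~\eqref{eq:stiff}, every diagram in Definition~\ref{def:joins} is a patchwork, including the empty diagram and the span.

\begin{lemma}\label{lem:union}
The colimit of a patchwork of subpresheaves is its union.
\end{lemma}
\begin{proof}
Everything is computed pointwise, so consider a patchwork of subsets and a cocone $c_j \colon A_j \to Z$. If $x \in A_i \cap A_j$, and $k$ is as in the definition, then $x \in A_k$ and $c_i(x)=c_k(x)=c_j(x)$. Hence the $c_j$ are the restrictions of a unique function on $\bigcup A_j$.
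\end{proof}

\begin{corollary}\label{cor:cocones}
Let $(A_j)$ be a patchwork in an object of $\cat{C}$, and $H \colon \cat{C} \to \cat{D}$ any functor. Cocones from $(HA_j)$ to $Z$ correspond, naturally in $Z$, to maps of presheaves $\bigcup yA_j \to \cat{D}(H-,Z)$.
\end{corollary}
\begin{proof}
By the Yoneda lemma they correspond to cocones from $(yA_j)$ to $\cat{D}(H-,Z)$. Since $y$ preserves monomorphisms and pullbacks, Lemma~\ref{lem:union} applies to $(yA_j)$.
\end{proof}

For a set $U$ of subunits and an object $X$ of a stiff category, put
\[
 \broad{U}{X} = \bigcup_{s \in U} y(sX) \;\subseteq\; yX.
\]
This presheaf depends only on $\downset U$. It lets us put the three kinds of universal joins in a common form.

\begin{lemma}\label{lem:joins}
Let $\cat{E}$ have universal admissible joins, and let $U \subseteq \ISub(\cat{E})$ be admissible. Every patchwork $(A_j)$ in $X$ with $\bigcup yA_j = \broad{U}{X}$ has colimit $(\bigvee U)X$.
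\end{lemma}
\begin{proof}
By Corollary~\ref{cor:cocones} with $H$ the identity, the conclusion is equivalent to:
\begin{equation}\label{eq:glue}\tag{$*$}
 \text{every map } \broad{U}{X} \to yZ \text{ extends uniquely to } y\big((\textstyle\bigvee U)X\big).
\end{equation}
This does not mention the patchwork, and depends on $U$ only through $\downset U$. In the directed and locale-based cases it therefore holds by Definition~\ref{def:joins}, applied to $(sX)_{s \in U}$ and to $D(\downset U,X)$ respectively.

In the finite case we may take $U$ finite, and prove~\eqref{eq:glue} for all $X$ by induction on its size. For $U=\emptyset$ it says that $\bot X$ is initial. Now let $U = V \cup \{s\}$ and $t = \bigvee V$. By~\eqref{eq:stiff}, the intersection of $\broad{V}{X}$ and $y(sX)$ is $\broad{V}{sX}$. So by Lemma~\ref{lem:union}, a map $\broad{U}{X} \to yZ$ is a pair of maps on $\broad{V}{X}$ and $y(sX)$ that agree on $\broad{V}{sX}$. By the induction hypothesis for $X$ and for $sX$, this is a pair of morphisms $tX \to Z$ and $sX \to Z$ that agree on $t(sX) = (s \wedge t)X$. By the pushout property, this is a morphism $(s \vee t)X \to Z$.
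\end{proof}

\section{Completions}\label{sec:completions}

From now on $\cat{C}$ is stiff. We equip $\Psh{C}$ with Day convolution and the braiding induced from $\cat{C}$, and use only the following standard properties~\cite{day:closed,imkelly}: \emph{$\Psh{C}$ is braided monoidal with unit $yI$, its tensor product preserves colimits in each variable, and $y$ is braided monoidal.}

\begin{definition}
Let $\cat{B} \subseteq \Psh{C}$ be the full subcategory of presheaves isomorphic to $\broad{U}{X}$ for some object $X$ and admissible $U \subseteq \ISub(\cat{C})$.
\end{definition}

The elements of $\broad{U}{X}$ are the morphisms into $X$ that factor through $s \otimes X$ for some $s \in U$. Thus, according to the case, $\cat{B}$ is the category $\Psh{C}_{\mathrm{fin}}$, $\Psh{C}_{\mathrm{dir}}$, or $\Psh{C}_{\mathrm{brd}}$ of \emph{finitely broad}, \emph{directedly broad}, or \emph{broad} presheaves~\cite[Definition~9.4]{eht}. It is essentially small, and contains each $yX = \broad{\{1_I\}}{X}$.

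Henceforth $U,V,W$ denote admissible downsets of $\ISub(\cat{C})$. By~\eqref{eq:stiff},
\begin{equation}\label{eq:lattice}
 \broad{U \cap V}{X} = \broad{U}{X} \cap \broad{V}{X},
 \qquad
 \textstyle\broad{\bigcup_i U_i}{X} = \bigcup_i \broad{U_i}{X}.
\end{equation}
Likewise $(sX)_{s \in U}$ is a patchwork, so Lemma~\ref{lem:union} gives
\begin{equation}\label{eq:presentation}
 \broad{U}{X} = \colim_{s \in U} y(sX).
\end{equation}

\begin{lemma}\label{lem:tensor}
The tensor product of the inclusions
\[
 \broad{U}{X} \otimes \broad{V}{Y} \longrightarrow yX \otimes yY \simeq y(X \otimes Y)
\]
is monic, with image $\broad{U \cap V}{X \otimes Y}$.
\end{lemma}
\begin{proof}
By~\eqref{eq:presentation}, the domain is the colimit of $y(sX) \otimes y(tY)$ over $(s,t) \in U \times V$. By~\eqref{eq:shuffle}, the map takes each term isomorphically onto the subpresheaf $y\big((s \wedge t)(X \otimes Y)\big)$. By~\eqref{eq:stiff}, these form a patchwork indexed by $U \times V$. Its colimit is its union $\broad{U \cap V}{X \otimes Y}$.
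\end{proof}

So $\cat{B}$ is a braided monoidal subcategory of $\Psh{C}$. Write $\widehat{U} = \broad{U}{I}$, with inclusion $\iota_U \colon \widehat{U} \to yI$, and note that $\iota_{\downset s}$ represents the same subobject as $ys$. As a special case of the lemma, tensoring with $\iota_U$ identifies
\begin{equation}\label{eq:action}
 \widehat{U} \otimes \broad{W}{X} \;\simeq\; \broad{U \cap W}{X} \;\subseteq\; \broad{W}{X}.
\end{equation}

\begin{proposition}\label{prop:subunits}
The map $U \mapsto \iota_U$ is an order isomorphism from the admissible downsets of $\ISub(\cat{C})$ to $\ISub(\cat{B})$. In particular, $y \colon \cat{C} \to \cat{B}$ preserves subunits.
\end{proposition}
\begin{proof}
Each $\iota_U$ is idempotent by~\eqref{eq:action} with $W=U$ and $X=I$. Moreover $\widehat{U} \subseteq \widehat{V}$ exactly when $U \subseteq V$, because a subunit $s$ lies in $\widehat{V}(S)$ exactly when $s \in V$.

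Let $m \colon \broad{U}{X} \to yI$ be any subunit of $\cat{B}$. Its components are injective, since $\cat{B}$ contains the representables. Take $s \in U$. By~\eqref{eq:action}, $ys \otimes \broad{U}{X}$ is an isomorphism onto $y(sX) \subseteq \broad{U}{X}$. So the restriction of $m$ to $y(sX)$ is isomorphic over $yI$ to
\[
 m \circ \big(ys \otimes \broad{U}{X}\big) = ys \otimes m,
\]
a tensor product of idempotents. The restriction is therefore idempotent as well as monic. As $y$ is full, faithful, and monoidal, it equals $ys'$ for a subunit $s' \colon S \otimes X \to I$ of $\cat{C}$. Thus $m$ is an isomorphism onto $\broad{\{s' \mid s \in U\}}{I}$. This set of subunits is admissible because $s \mapsto s'$ is monotone.
\end{proof}

\begin{theorem}\label{thm:joins}
For every stiff category $\cat{C}$, the category $\cat{B}$ is stiff and has universal admissible joins.
\end{theorem}
\begin{proof}
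By Proposition~\ref{prop:subunits}, binary meets and admissible joins in $\ISub(\cat{B})$ are intersections and unions of downsets. In the locale-based case $\ISub(\cat{B})$ is the frame of all downsets.

Fix $P=\broad{W}{X}$. By~\eqref{eq:lattice} and~\eqref{eq:action}, the assignment $U \mapsto \widehat{U} \otimes P$ takes values in subpresheaves of $P$, and preserves binary intersections and admissible unions. Applying~\eqref{eq:action} twice identifies $\widehat{U} \otimes \widehat{V} \otimes P$ with $\broad{U \cap V \cap W}{X}$, the intersection of $\widehat{U} \otimes P$ and $\widehat{V} \otimes P$. Hence $\cat{B}$ is stiff. Each diagram of Definition~\ref{def:joins} is now a patchwork of subpresheaves of $P$ whose union is the required vertex. By Lemma~\ref{lem:union} that vertex is its colimit in $\Psh{C}$, and so in $\cat{B}$.
\end{proof}

\section{Universality}\label{sec:universality}

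It remains to extend functors along $y$. We first do so without regard to tensor products. Call a functor on $\cat{B}$ \emph{tame} if it preserves the colimits~\eqref{eq:presentation}.

\begin{lemma}\label{lem:extension}
Let $\cat{D}$ be any category.
\begin{enumerate}
\item[(a)] Let $H \colon \cat{C} \to \cat{D}$ be a functor for which every diagram $(H(sX))_{s \in U}$ has a colimit. Then $H=\overline{H}y$ for a functor $\overline{H} \colon \cat{B} \to \cat{D}$ that preserves all colimit cocones of $\Psh{C}$ lying in $\cat{B}$. In particular $\overline{H}$ is tame.
\item[(b)] Let $G,G' \colon \cat{B}^n \to \cat{D}$ be functors, with $G$ tame in each variable. Every natural transformation $\theta \colon Gy^n \Rightarrow G'y^n$ extends uniquely to one $G \Rightarrow G'$. If $G'$ is also tame in each variable, isomorphisms extend to isomorphisms.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) By Corollary~\ref{cor:cocones}, for each $P \in \cat{B}$ we may choose a representation
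\[
 \cat{D}(\overline{H}P,Z) \simeq \Psh{C}\big(P,\cat{D}(H-,Z)\big).
\]
For $P=yX$ choose $HX$ and the Yoneda bijection. There is then a unique way to make $\overline{H}$ a functor so that the bijection is natural in $P$, and it has $\overline{H}y=H$. The right-hand side sends colimits of $\Psh{C}$ to limits, which proves the claim.

(b) Let $n=1$. By Corollary~\ref{cor:cocones}, tameness of $G$ says that $p \mapsto Gp$, for $p \colon yA \to P$, is universal among maps $P \to \cat{D}(Gy-,Z)$. So there is a unique $\overline{\theta}_P \colon GP \to G'P$ with
\[
 \overline{\theta}_P \circ Gp = G'p \circ \theta_A \qquad \text{for all } p \colon yA \to P.
\]
Any extension of $\theta$ must satisfy these equations, and $p=1_{yA}$ gives $\overline{\theta}_{yA}=\theta_A$. For $f \colon P \to Q$, both $\overline{\theta}_Q \circ Gf$ and $G'f \circ \overline{\theta}_P$ compose with each $Gp$ to $G'(f \circ p) \circ \theta_A$. Hence they are equal, and $\overline{\theta}$ is natural.

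For general $n$, extend one variable at a time. This is the case $n=1$ with values in a category of functors of the other variables, since a pointwise colimit of functors is a colimit. For the last statement, extend $\theta^{-1}$ too and use uniqueness.
\end{proof}

We can now prove the universal property. The statement also covers functors that are not braided and transformations that are not invertible.

\begin{theorem}\label{thm:universal}
Let $\cat{C}$ be stiff, and let $\cat{E}$ have universal admissible joins.
\begin{enumerate}
\item[(a)] Every monoidal functor $F \colon \cat{C} \to \cat{E}$ that preserves subunits equals $\overline{F}y$, as a monoidal functor, for a monoidal functor $\overline{F} \colon \cat{B} \to \cat{E}$ that preserves subunits and their admissible joins. If $F$ is braided, so is $\overline{F}$.
\item[(b)] If monoidal functors $G,G' \colon \cat{B} \to \cat{E}$ preserve subunits and their admissible joins, every monoidal natural transformation $\theta \colon Gy \Rightarrow G'y$ extends uniquely to one $G \Rightarrow G'$. The extension is invertible if $\theta$ is.
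\end{enumerate}
\end{theorem}
\begin{proof}
Let $F \colon \cat{C} \to \cat{E}$ be monoidal and preserve subunits. It preserves their meets, which are tensor products. So for each object $Y$ of $\cat{E}$, the subobjects $(Fs)Y$ form a patchwork indexed by $s \in U$, and Lemma~\ref{lem:joins} gives
\begin{equation}\label{eq:key}
 \colim_{s \in U}\, (FS \otimes Y) = \big(\textstyle\bigvee FU\big)Y.
\end{equation}
Taking $Y=FX$ shows that $(F(sX))_{s \in U}$ has a colimit. Taking $Y=FX \otimes Z$ shows that $(-) \otimes Z$ preserves this colimit, and by the braiding so does $Z \otimes (-)$. Consequently:
\begin{itemize}
\item[($\dagger$)] if $G \colon \cat{B} \to \cat{E}$ is tame and $Gy=F$, then $GP_1 \otimes \cdots \otimes GP_n$ is tame in each variable.
\end{itemize}

(a) Lemma~\ref{lem:extension}(a) provides the functor $\overline{F}$. Both $\overline{F}P \otimes \overline{F}Q$ and $\overline{F}(P \otimes Q)$ are tame in each variable: the former by~($\dagger$), and the latter because Day convolution takes~\eqref{eq:presentation} to a colimit of $\Psh{C}$ lying in $\cat{B}$. By Lemma~\ref{lem:extension}(b), the isomorphisms
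\[
 FX \otimes FY \simeq F(X \otimes Y) = \overline{F}y(X \otimes Y) \simeq \overline{F}(yX \otimes yY)
\]
extend to a natural isomorphism $\overline{F}P \otimes \overline{F}Q \simeq \overline{F}(P \otimes Q)$. For the unit take $I \simeq FI = \overline{F}yI$. The associativity, unit, and braiding axioms each equate two natural transformations out of a functor as in~($\dagger$). By Lemma~\ref{lem:extension}(b) it suffices to check them on representables, where they are the corresponding axioms for $F$, since $y$ is braided monoidal. Thus $\overline{F}$ is monoidal, is braided if $F$ is, and by construction satisfies $\overline{F}y=F$ as monoidal functors.

By tameness, $\overline{F}\iota_U$ is the morphism $\colim_{s \in U} FS \to FI \simeq I$ induced by the $Fs$. By~\eqref{eq:key} with $Y=I$, this is the subunit $\bigvee FU$. The assignment $U \mapsto \bigvee FU$ sends admissible unions to joins. Hence $\overline{F}$ preserves subunits and their admissible joins by Proposition~\ref{prop:subunits}.

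(b) Put $F=Gy$. Since $\iota_U$ is the admissible join of the $ys$ for $s \in U$, we have $G\iota_U = \bigvee FU$. So by~\eqref{eq:key} the cocone
\[
 GyS \otimes GyX \longrightarrow G\widehat{U} \otimes GyX \qquad (s \in U)
\]
is a colimit. By monoidality of $G$ and~\eqref{eq:action}, this cocone is isomorphic to the image of~\eqref{eq:presentation} under $G$. Thus $G$ is tame, and so is $G'$ for the same reason.

Lemma~\ref{lem:extension}(b) now extends $\theta$ uniquely, and to an isomorphism if $\theta$ is one. The extension respects the unit because $yI$ is representable. It respects tensor products because the two transformations $GP \otimes GQ \to G'(P \otimes Q)$ in question agree on representables, and hence everywhere by~($\dagger$) and Lemma~\ref{lem:extension}(b).
\end{proof}

\begin{corollary}
Let $\cat{C}$ be a stiff category. Its Yoneda embeddings into $\Psh{C}_{\mathrm{fin}}$, $\Psh{C}_{\mathrm{dir}}$, and $\Psh{C}_{\mathrm{brd}}$ are, respectively, its completion under universal finite joins of subunits, its completion under universal directed joins of subunits, and its locale-based completion.
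\end{corollary}
\begin{proof}
The category $\cat{B}$ has universal admissible joins by Theorem~\ref{thm:joins}, and $y$ preserves subunits by Proposition~\ref{prop:subunits}. The existence required by Definition~\ref{def:completion} is Theorem~\ref{thm:universal}(a), and the uniqueness is Theorem~\ref{thm:universal}(b) with $\theta=1_F$.
\end{proof}

\end{document}
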